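# Regression on manifolds: A short proof of the limit theorem for exterior derivative estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** When predictors lie on a manifold, only the tangential part of a regression slope is identifiable. Aswani, Bickel and Tomlin proposed two penalized local linear estimators of this part. Their main theorem states that both are consistent and asymptotically normal, and that the adaptive lasso version is sign consistent. We give a short, self-contained proof. One change of variables removes the curvature from the kernel, and one first-order condition handles both estimators. No smoothness of the kernel is needed. Three details of the printed statement are incorrect, and we correct them. In particular, the limit of the lasso version is a projection of the printed limit.

## 1. Introduction

Local linear regression is ill posed when the predictors lie on a lower-dimensional manifold, because the local Gram matrix has a singular limit. Aswani, Bickel and Tomlin [1] resolve this by estimating the tangent space and penalizing the part of the slope that is normal to it. The result is their nonparametric exterior derivative estimator (NEDE). Adding an adaptive lasso penalty gives a second estimator (NALEDE).

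This paper gives a simpler proof of their main result, Theorem 4.2 of [1], which describes the limits of these estimators for a fixed number of predictors. We do not consider their "large $p$, small $n$" extensions.

### 1.1. Overview

The proof rests on three observations.

First, the kernel depends on a predictor only through its Euclidean distance from the target point. We choose coordinates on the manifold that preserve this distance exactly. The kernel then never has to be expanded, and the first-order effects of curvature integrate to zero by symmetry.

Second, the limiting local covariance is a scalar multiple of the tangent projection. The error in the estimated projection is therefore bounded by a triangle inequality.

Third, that error is so small that the true projection can replace the estimated one in the first-order condition. For the NEDE, what remains is a linear equation with an explicit solution. For the NALEDE, two inner products give tightness and sign consistency.

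Beyond elementary probability and calculus, including the inverse function theorem, we use only Weyl's inequality and the Lindeberg central limit theorem.

### 1.2. Previous work

The only earlier proof that we know is the one in [1]. It uses Taylor expansions of the kernel, an eigenspace perturbation theorem, and the epi-convergence theory of [7, 10] for objectives with an infinite limit. The NALEDE part is not written out there and is referred to Zou [16]. Zou assumes a nonsingular limiting Gram matrix, so his argument does not have to control the gradient of a diverging quadratic penalty. Our proof includes this step.

Related results concern other estimators. Bickel and Li [4] obtain the bias and variance of the unpenalized function estimate. Cheng and Wu [5] regress on an estimated tangent plane and obtain mean squared errors for the function and its gradient. Bae and Polonik [2] prove normal approximations for kernel smoothers and uniform bounds for their derivatives. Expansions of local covariance matrices appear in [5, 12, 14], and irregular kernels are treated for density estimation in [15].

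Several ideas below are borrowed. The moment calculations follow the pattern of [4, 11]. Using the extrinsic distance as a radial coordinate is classical; compare the Morse lemma and the study of extrinsic balls in [9]. Lemma A.3 is an elementary case of the Davis–Kahan bound [6]. The rescaling of the objective comes from [10], and the behavior of the adaptive weights comes from [16]. Inequality (A.6) is the linear case of Hoffman's bound [8], used as in the theory of exact penalties.

## 2. Problem setup

We observe $Y_i=f(X_i)+\varepsilon_i$ for $i=1,\dots,n$. The $X_i\in\mathbb R^p$ are i.i.d. The $\varepsilon_i$ are i.i.d. and independent of the predictors, with mean $0$ and variance $\sigma^2<\infty$. The target point $x_0$ and the dimensions $1\le d\le p$ are fixed. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $c$ for positive constants that may change from line to line.

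We make the following assumptions.

1. The chart $\phi$ is a homeomorphism from an open ball about $0\in\mathbb R^d$ onto $\mathcal M\subset\mathbb R^p$, with $\phi(0)=x_0$. Both $\phi$ and $f\circ\phi$ are three times differentiable, and $J=D\phi(0)$ has rank $d$. Its range $\mathcal T$ is the tangent space.

2. For Borel subsets $A$ of some ball about $x_0$, we have $\mathbb P(X\in A)=\int_{\phi^{-1}(A)}F(v)\,dv$. The function $F$ is twice differentiable, and $F(0)>0$.

3. The bandwidth is $h=\kappa n^{-1/(d+4)}$, with $\kappa>0$.

4. The kernel $K\ge0$ is measurable and radial, and $0<\int_{\mathcal T}(K+K^2)(1+|z|^4)\,dz<\infty$. With $U=(X-x_0)/h$, for every fixed $r>0$,
$$
\mathbb E\big[K(U)(1+|X|)(1+|X|+|f(X)|)\,\mathbf 1(|X-x_0|\ge r)\big]=o(h^{d+4}). \tag{2.1}
$$

5. Put $\tau=(nh^{d+2})^{1/2}$ and $\ell=\lambda_n/\tau^2$. The penalty parameters $\lambda_n,\mu_n$ and the exponent $\gamma>0$ satisfy
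$$
\ell\to\infty,\qquad h\ell\to0,\qquad \mu_n/\tau\to0,\qquad \mu_n\tau^{\gamma-1}\to\infty .
$$

These are the assumptions of [1], including those used implicitly in its proofs, with some relaxed. Assumption 4 is implied by the kernel condition of [1], as we check at the end of the Appendix.

The exterior derivative $d_xf$ is identified with the unique vector in $\mathcal T$ for which $J'd_xf=\nabla(f\circ\phi)(0)$. The parameter is $\beta=(\beta_0,\dots,\beta_p)'$, where $\beta_0=f(x_0)$ and $(\beta_1,\dots,\beta_p)'=d_xf$. We also define
$$
\Delta(x)=f(x)-f(x_0)-(d_xf)'(x-x_0),\qquad M=\tfrac12\nabla^2(\Delta\circ\phi)(0).
$$

## 3. Local covariance estimates

Let $N=nh^d$ and $k=\kappa^{(d+4)/2}$, so that
$$
\sqrt N=k/h^2,\qquad \tau=k/h .
$$
For $z\in\mathbb R^p$, write $\bar z=(1,z')'$. With $U_i=(X_i-x_0)/h$, the local Gram matrix and the score are
$$
\hat C=\frac1N\sum_{i=1}^nK(U_i)\bar U_i\bar U_i',\qquad
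S=\frac1{\sqrt N}\sum_{i=1}^nK(U_i)\bar U_i\big(\Delta(X_i)+\varepsilon_i\big).
$$
The lower right $p\times p$ block $\hat C^{22}$ is the local covariance matrix.

To describe the limits, let $\rho_0=F(0)\det(J'J)^{-1/2}$, and let $m$ be the quadratic form on $\mathcal T$ with $m(Jv)=v'Mv$. Set
$$
C=\rho_0\!\int_{\mathcal T}K\,\bar z\bar z'\,dz,\qquad
V=\rho_0\!\int_{\mathcal T}K^2\,\bar z\bar z'\,dz,\qquad
B=k\rho_0\!\int_{\mathcal T}K\,m(z)\,\bar z\,dz. \tag{3.1}
$$
The substitution $z=Jv$ gives the expressions in [1], apart from the factor $k$ discussed in Section 4.1. By symmetry, only the entry of $B$ that corresponds to $\beta_0$ can be nonzero.

Let $\Pi$ be the orthogonal projection onto $\mathcal T^\perp$, and let $P=\operatorname{diag}(0,\Pi)$. Since $K$ is radial, there are constants $c_0,c_1>0$ with
$$
C=\operatorname{diag}\big(c_0,\;c_1(\mathbb I-\Pi)\big). \tag{3.2}
$$
Consequently $(C+\ell P)^{-1}=C^\dagger+P/\ell$, where $C^\dagger$ is the Moore–Penrose inverse.

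## 4. Manifold regularization

Let $\hat\Pi$ project onto the span of $p-d$ orthonormal eigenvectors belonging to the smallest eigenvalues of $\hat C^{22}$, and let $\hat P=\operatorname{diag}(0,\hat\Pi)$. The NEDE $\hat w$ minimizes
$$
\Psi(b)=\sum_{i=1}^nK(U_i)\big(Y_i-(1,(X_i-x_0)')\,b\big)^2+\lambda_n|\hat Pb|^2 .
$$
The NALEDE $\hat\beta$ minimizes
$$
\Psi(b)+\mu_n\sum_{j=1}^p|b_j|/|\hat w_j|^{\gamma}.
$$
As usual, $\hat w_j=0$ imposes the constraint $b_j=0$.

Let $H^{1/2}=\operatorname{diag}(\sqrt N,\tau\mathbb I_p)$ and $\mathcal I=\{j\ge1:\beta_j=0\}$. Let $Q$ be the orthogonal projection onto
$$
L=\{b\in\mathbb R^{p+1}: Pb=0\text{ and }b_j=0\text{ for all }j\in\mathcal I\}.
$$

**Theorem 4.1.** *Suppose that the assumptions of Section 2 hold, and let $G\sim\mathcal N(B,\sigma^2V)$. With probability tending to one, $\hat C+\ell\hat P$ has rank $p+1$ and both estimators are unique. Moreover:*

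*(a) $H^{1/2}(\hat w-\beta)\xrightarrow{d}C^\dagger G$;*

*(b) $H^{1/2}(\hat\beta-\beta)\xrightarrow{d}QC^\dagger G$;*

*(c) $\mathbb P(\operatorname{sign}\hat\beta_j=\operatorname{sign}\beta_j\text{ for }j=1,\dots,p)\to1$, and $j=0$ may be included if $f(x_0)\ne0$.*

*In particular, both estimators are consistent. Both lie asymptotically in $\mathbb R\times\mathcal T$, in the sense that $PH^{1/2}\hat w$ and $PH^{1/2}\hat\beta$ tend to zero in probability.*

### 4.1. Comparison with the printed statement

Theorem 4.1 differs from Theorem 4.2 of [1] in three details. Each change is necessary.

*The bias constant.* The bias in [1] has the factor $\kappa$ where (3.1) has $k$. The correct factor is $\sqrt{nh^d}\,h^2=\kappa^{(d+4)/2}$.

*The limit of the NALEDE.* In [1], both estimators are assigned the limit $C^\dagger G$. This agrees with (b) if $\sigma=0$. It also agrees if every coordinate axis indexed by $\mathcal I$ is normal to $\mathcal T$, since then $Q=\mathbb I-P$. In every other case, some coordinate $j\in\mathcal I$ of $C^\dagger G$ has positive variance. Sign consistency forces that coordinate of the limit to be zero, so the two printed assertions contradict each other. Part (b) is the form of the oracle property that holds on a manifold.

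*The sign of the intercept.* The intercept is not penalized, and its limit law is continuous when $\sigma>0$. If $f(x_0)=0$, then $\mathbb P(\hat\beta_0=0)\to0$, so the proviso in (c) cannot be dropped.

A single example shows all three points. Take $X$ uniform on $(-1,1)\times\{0\}$, with $x_0=0$, $f(x)=x_1^2$, $\sigma>0$ and $\kappa\ne1$.

## 5. Conclusion

The limit theory of both estimators follows from a covariance estimate, a central limit theorem for the score, and a first-order condition. The proof also shows how the estimators are related: to first order, the error of the NALEDE is the orthogonal projection of the error of the NEDE onto the vectors that are tangent and vanish on $\mathcal I$.

## Appendix

We first construct the coordinates, then find the limits of $\hat C$, $S$ and $\hat P$, and finally prove the theorem.

**Lemma A.1.** *For some $r>0$, there is a homeomorphism $\psi$ from $\{t\in\mathcal T:|t|<r\}$ onto $\{x\in\mathcal M:|x-x_0|<r\}$ with $|\psi(t)-x_0|=|t|$. In the coordinate $t$, the law of $X$ restricted to $\{|X-x_0|<r\}$ has a density $\rho$. Uniformly for $|t|<r$,*
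$$
\begin{aligned}
\psi(t)-x_0&=t+q(t)+O(|t|^3),\\
\rho(t)&=\rho_0+a't+O(|t|^2),\\
\Delta(\psi(t))&=m(t)+O(|t|^3),
\end{aligned}
$$
*where $q$ is a vector of quadratic forms and $a$ is a fixed vector.*

*Proof.* The map $v\mapsto y=(\mathbb I-\Pi)(\phi(v)-x_0)$ has derivative $J$ at $0$. By the inverse function theorem, $\mathcal M$ is a graph $x=x_0+y+\eta(y)$ near $x_0$, with $y\in\mathcal T$ and $\eta(y)\in\mathcal T^\perp$. The function $\eta$ is three times differentiable and vanishes at $0$ together with its derivative. Hence $\eta(y)=q(y)+O(|y|^3)$ and $D\eta(y)=O(|y|)$. The density of $y$ is twice differentiable, so it equals $\rho_0+a'y+O(|y|^2)$.

Now stretch $y$ to the correct length. Put
$$
t=s(y)\,y,\qquad s(y)=\big(1+|\eta(y)|^2/|y|^2\big)^{1/2},\qquad s(0)=1 .
$$
Then $|t|^2=|y|^2+|\eta(y)|^2=|x-x_0|^2$. The bounds on $\eta$ give $s=1+O(|y|^2)$ and $\nabla s=O(|y|)$. Thus $y\mapsto t$ is $C^1$, with derivative $\mathbb I+O(|y|^2)$. It is locally invertible, with $y=t+O(|t|^3)$ and Jacobian $1+O(|t|^2)$. This defines $\psi$ and gives the first two expansions.

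The third follows from $\Delta(\phi(v))=v'Mv+O(|v|^3)$ and $t=Jv+O(|v|^2)$. ∎

**Lemma A.2.** *We have*
$$
\hat C=C+o_p(1),\qquad \hat C^{22}=c_1(\mathbb I-\Pi)+O_p(h^2),\qquad S\xrightarrow{d}\mathcal N(B,\sigma^2V).
$$

*Proof.* Take $r$ from Lemma A.1. We have $|\bar U|\le c(1+|X|)/h$ and $|\Delta(X)|\le c(1+|X|+|f(X)|)$. By (2.1), the observations with $|X_i-x_0|\ge r$ contribute terms of expected norm $o(h^2)$ to $\hat C$ and $o(h)$ to $S$. We discard them.

For the other observations, $z=\psi^{-1}(X)/h$ has density $h^d\rho(hz)$ on the ball $|z|<r/h$. All integrals in this proof are over that ball. Lemma A.1 gives
$$
K(U)=K(z),\qquad |U|=|z|,\qquad U=z+hq(z)+O(h^2|z|^3).
$$
Since $\rho$ is bounded and $N^{-1/2}=h^2/k$, Chebyshev's inequality shows that for any function $\Gamma$, which may depend on $h$,
$$
\frac1N\sum_iK(z_i)\Gamma(z_i)=\int K\Gamma\,\rho(hz)\,dz+O_p\Big(h^2\Big(\int K^2|\Gamma|^2dz\Big)^{1/2}\Big). \tag{A.1}
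$$

*The Gram matrix.* Apply (A.1) to the entries of $\bar U\bar U'$, which are bounded by $1+|z|^2$. The random term is $O_p(h^2)$, and the integral tends to $C$ by dominated convergence. For the lower block, the expansions above and the bound $h|z|<r$ give
$$
UU'\rho(hz)=\rho_0\,zz'+h\,q_3(z)+O(h^2|z|^4),
$$
where $q_3$ is a matrix of cubic forms. The odd function $Kq_3$ integrates to zero. Extending the integral of $Kzz'$ to all of $\mathcal T$ costs at most $(h/r)^2\int_{\mathcal T}K|z|^4dz$. This proves the second assertion.

*The bias.* The part of $S$ that involves $\Delta$ is the left side of (A.1) with $\Gamma=k\bar U\Delta/h^2$. This function tends pointwise to $k\,m(z)\bar z$, and
$$
|\Gamma|\le c(1+|z|^3)\le ch^{-1}(1+|z|^2).
$$
By the first bound, the integral tends to $B$. By the second, the random term is $O_p(h)$.

*The noise.* The Lindeberg theorem [13, Proposition 2.27] states that a sum of independent centered vectors $\zeta_{ni}$ tends to $\mathcal N(0,\Sigma)$ if $\sum_i\operatorname{Cov}\zeta_{ni}\to\Sigma$ and $\sum_i\mathbb E[|\zeta_{ni}|^2\mathbf 1(|\zeta_{ni}|>\delta)]\to0$ for every $\delta>0$. For the terms $N^{-1/2}K(U_i)\bar U_i\varepsilon_i$, the first sum is $\sigma^2\int K^2\bar U\bar U'\rho(hz)\,dz$, which tends to $\sigma^2V$. The second is at most
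$$
c\int K^2|\bar z|^2\;\mathbb E\big[\varepsilon^2\,\mathbf 1\big(K(z)|\bar z||\varepsilon|>\delta\sqrt N\big)\big]\,dz,
$$
which tends to zero by dominated convergence. ∎

**Lemma A.3.** *We have $\|\hat P-P\|=O_p(h^2)$.*

*Proof.* Let $\delta=\|\hat C^{22}-c_1(\mathbb I-\Pi)\|$. Weyl's inequality [3, Corollary III.2.6] states that the ordered eigenvalues of two symmetric matrices differ by at most the norm of their difference. So the $d$ largest eigenvalues of $\hat C^{22}$ are within $\delta$ of $c_1$, and the others are within $\delta$ of $0$. In other words, $\|\hat C^{22}-c_1(\mathbb I-\hat\Pi)\|\le\delta$. The triangle inequality gives $c_1\|\hat\Pi-\Pi\|\le2\delta$, and $\delta=O_p(h^2)$ by Lemma A.2. ∎

**Proof of Theorem 4.1.** Put $u=H^{1/2}(b-\beta)$. Up to an additive constant, each objective has the form
$$
u'\hat Cu-2u'S+\ell\,|\hat P(u+\tau\beta)|^2+2\sum_{j=1}^p\omega_j|u_j+\tau\beta_j|.
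$$
Here $\omega_j=0$ for the NEDE, and $\omega_j=\mu_n/(2\tau|\hat w_j|^\gamma)$ for the NALEDE.

Lemmas A.2 and A.3, together with $P\beta=0$ and $h\ell\to0$, give
$$
\hat C+\ell\hat P=C+\ell P+o_p(1),\qquad \ell\tau\hat P\beta=O_p(h\ell)=o_p(1). \tag{A.2}
$$
By (3.2), the eigenvalues of $C+\ell P$ are at least $\min(c_0,c_1,\ell)$. Hence, with probability tending to one, those of $\hat C+\ell\hat P$ exceed a fixed positive constant. We work on this event. Each objective then has a unique minimizer $u$, and its first-order condition reads
$$
(\hat C+\ell\hat P)u+\xi=S+o_p(1). \tag{A.3}
$$
The subgradient $\xi$ satisfies $\xi_0=0$ and $|\xi_j|\le\omega_j$, with $\xi_j=\omega_j\operatorname{sign}(u_j+\tau\beta_j)$ whenever $u_j+\tau\beta_j\neq0$.

*The NEDE.* Here $\xi=0$, so $u=O_p(1)$. By (A.2),
$$
u=(C^\dagger+P/\ell)\big(S+o_p(1)\big)=C^\dagger S+o_p(1).
$$
Lemma A.2 now gives (a).

*The NALEDE.* By (a) and Assumption 5, for $j\ge 1$,
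$$
\omega_j\xrightarrow{p}0\quad(j\notin\mathcal I),\qquad
\omega_j=\frac{\mu_n\tau^{\gamma-1}}{2|\tau\hat w_j|^\gamma}\xrightarrow{p}\infty\quad(j\in\mathcal I). \tag{A.4}
$$
Absorb the $\xi_j$ with $j\notin\mathcal I$ into the $o_p(1)$ term of (A.3). Then $\xi$ is supported on $\mathcal I$, and
$$
u'\xi=\sum_{j\in\mathcal I}\omega_j|u_j|\ge0,
$$
with the convention $\infty\cdot0=0$. Taking the inner product of (A.3) with $u$ shows that $u=O_p(1)$. By (A.2), we can therefore write (A.3) as
$$
Cu+g=S+o_p(1),\qquad g=\ell Pu+\xi. \tag{A.5}
$$
In particular, $g=O_p(1)$. Also $Qg=0$, by the definition of $L$.

We next show that the two terms of $g$ are bounded separately. Write $|b_{\mathcal I}|_1=\sum_{j\in\mathcal I}|b_j|$. The seminorm $|Pb|+|b_{\mathcal I}|_1$ vanishes exactly on $L$, so it is a norm on $L^\perp$. Hence there is a fixed $c_2$ such that
$$
|b-Qb|\le c_2\big(|Pb|+|b_{\mathcal I}|_1\big)\qquad\text{for all }b. \tag{A.6}
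$$
It follows that
$$
\ell|Pu|^2+\sum_{j\in\mathcal I}\omega_j|u_j|
=u'g=(u-Qu)'g\le c_2|g|\big(|Pu|+|u_{\mathcal I}|_1\big).
$$
By (A.4), with probability tending to one, $\omega_j>(1+c_2)|g|$ for every $j\in\mathcal I$. On this event, the last display yields $\ell|Pu|\le c_2|g|$. Therefore
$$
|\xi_j|\le|g|+\ell|Pu|<\omega_j\qquad(j\in\mathcal I).
$$
This forces $u_j=0$, that is, $\hat\beta_j=0$, for all $j\in\mathcal I$. Since $u=O_p(1)$, the estimator is consistent, so its signs are also correct wherever $\beta_j\ne0$. This proves (c).

On the same event, (A.6) gives $|u-Qu|\le c_2^2|g|/\ell=o_p(1)$. By (3.2), $Q$ commutes with $C^\dagger$, and $QC^\dagger C=Q$. Applying $QC^\dagger$ to (A.5) thus removes $g$ and leaves
$$
u=Qu+o_p(1)=QC^\dagger S+o_p(1).
$$
This proves (b). The final assertion of the theorem follows from $P\beta=0$ and $PC^\dagger=PQ=0$. ∎

**Remark on Assumption 4.** In [1], the kernel is continuous, and $f$ is bounded because it is defined on $\mathcal M$ only. The tail condition is stated there in two forms, and either one implies Assumption 4.

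The first form is that $K$ has exponential tails or bounded support. Then all its moments are finite, and $K(U)(1+|X|)^2$ is exponentially small in $1/h$, uniformly on $|X-x_0|\ge r$. So (2.1) holds whenever $\mathbb E|f(X)|<\infty$.

The second form is that, for some $0<\epsilon<1$,
$$
\mathbb E\big[K^\nu(U)\,w(X)\,\mathbf 1(|X-x_0|\ge h^{1-\epsilon})\big]=o(h^{d+4})
$$
for $\nu=1,2$ and all $w$ of at most quadratic growth. This gives (2.1) whenever $f$ grows at most linearly. For the moments, take $w=1$ and $R=h^{-\epsilon}$. Lemma A.1, which does not involve $K$, gives
$$
\int_{R\le|z|\le4R}K^\nu\,dz=o(R^{-4/\epsilon}).
$$
The ratio of consecutive values of $R$ tends to one, so every large dyadic shell lies in one of these regions. Since $4/\epsilon>4$, summing over the shells shows that $K$ and $K^2$ have finite fourth moments.
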